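\documentclass[11pt]{amsart}
\usepackage{amssymb}

\title{Ribbon Bing Doubles and the Injectivity of Doubling Operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{introBing}{Corollary~\ref{cor:bing}}
\newtheorem*{introLinks}{Theorem~\ref{thm:links}}
\newtheorem*{introKnots}{Corollary~\ref{cor:knots}}
\newtheorem*{introFractal}{Corollary~\ref{cor:fractal}}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CP}{\mathbb{CP}^2}
\newcommand{\G}{\Gamma}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}
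\newcommand{\Int}{\operatorname{int}}

\begin{document}

\begin{abstract}
We give a method for building a slice disk for a knot out of ribbon disks for one of its doubles. As one application, a knot is homotopy ribbon if and only if its Bing double, or any one of its iterated Bing doubles, is homotopy ribbon. In particular a knot with a ribbon Bing double is topologically slice. We also find winding number zero operators $P$ on knots for which $P(K)\#-P(J)$ is homotopy ribbon exactly when $K\#-J$ is. Hence the topological slice-ribbon conjecture implies that Bing doubling detects sliceness, and that doubling operators embed the knot concordance group, as a set, in every term of its solvable filtration.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

A link $L$ in $S^3$ is \textbf{slice} if it bounds a union $\Delta$ of disjoint locally flat disks in $B^4$. It is \textbf{homotopy ribbon} if the disks can be chosen so that $\pi_1(S^3-L)\to\pi_1(B^4-\Delta)$ is onto. Ribbon links are homotopy ribbon. The \textbf{topological slice-ribbon conjecture} asserts that all slice knots, and in its stronger form all slice links, are homotopy ribbon; for knots see \cite{CG}, \cite[Problem 4.22]{Ki} and \cite{CP}. We write $\mathcal{C}$ for the topological knot concordance group, $\{\mathcal{F}_n\}$ for its solvable filtration \cite{COT}, $K^r$ for the reverse of a knot $K$, and $-K$ for its reversed mirror image.

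The \textbf{Bing double} $BD(K)$ of a slice knot is a slice link, and so is each \textbf{iterated Bing double} $BD^n(K)$. The converse is a well-known open problem. Work on it has consisted of showing that, if $BD^n(K)$ is slice, then more and more invariants of $K$ vanish. Harvey did this for the integral of the signature function \cite{Ha}. The algebraic concordance class was treated by Cimasoni for boundary slice doubles \cite{Ci}, by Cha-Livingston-Ruberman for $n=1$ \cite{CLR}, and by Cha-Kim for all $n$ \cite{CK}; see also \cite{Cha,VC}. Cochran-Harvey-Leidy went beyond algebraic concordance by means of higher-order signatures \cite{CHL1}. None of these results produces a slice disk for $K$, even when $BD(K)$ is assumed to be ribbon. Here we produce one.

\begin{introBing}
Let $K$ be any knot and $n\geq1$. Then $BD^n(K)$ is homotopy ribbon if and only if $K$ is homotopy ribbon. In particular, if some iterated Bing double of $K$ is a ribbon link, then $K$ is topologically slice.
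\end{introBing}

Bing doubling is a case of \textbf{infection}. Given a link $T$, a trivial link $\{\eta_1,\dots,\eta_r\}$ disjoint from $T$, and knots $K_i$, one replaces a tubular neighborhood of $\eta_i$ by the exterior of $K_i$. The meridian of $K_i$ is glued to the longitude of $\eta_i$, and the longitude of $K_i$ to the reversed meridian of $\eta_i$. This turns $T$ into a new link $T(\eta_i,K_i)$ in $S^3$. When the $\eta_i$ have linking number zero with $T$, this is a \textbf{generalized doubling operator} in the sense of \cite{CHL1}. The corollary comes from the following theorem.

\begin{introLinks}
Let $T$ be a trivial link. Suppose that, in $\pi_1(S^3-T)$, no $\eta_i$ is trivial or a proper power, and no $\eta_i$ is conjugate to $\eta_j^{\pm1}$ with $j\neq i$. Then $T(\eta_i,K_i)$ is homotopy ribbon if and only if every $K_i$ is homotopy ribbon.
\end{introLinks}

The broader question raised in \cite{CHL1} is whether doubling operators are injective on concordance classes. In \cite{CHL2} the same authors conjectured that suitable ones are, so that the concordance group contains copies of itself at all scales. Operators of strong winding number one are injective on $\mathcal{C}$, by Cochran-Davis-Ray \cite{CDR}. In winding number zero there are operators with large image \cite{CHL2,HP,CK2} and nontrivial operators that are not injective \cite{CH}. To our knowledge none is known to be injective. We prove the homotopy ribbon form of injectivity.

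\begin{introKnots}
There are winding number zero satellite operators $P_1,P_2,\dots$ with the following properties, for all knots $K$ and $J$.
\begin{enumerate}
\item $P_k(K)\#-P_k(J)$ is homotopy ribbon if and only if $K\#-J$ is.
\item For $k\neq l$, $P_k(K)\#-P_l(J)$ is homotopy ribbon if and only if both $K$ and $J$ are.
\end{enumerate}
\end{introKnots}

Statement (1) also holds, up to reversal of $J$, for the twisted Whitehead double that takes the unknot to the figure-eight knot (Theorem~\ref{thm:knots}).

\begin{introFractal}
Suppose that every slice knot is homotopy ribbon. Then there are infinitely many injective generalized doubling operators $Q_k:\mathcal{C}\to\mathcal{C}$ whose images meet pairwise only in $0$. The iterate $Q_k^{n+1}$ is an injection of $\mathcal{C}$ into $\mathcal{F}_n$.
\end{introFractal}

We do not settle these questions for arbitrary slice disks, since surjectivity on $\pi_1$ is essential to our argument. The disks that we construct are only locally flat, even when the given ones are smooth. Proposition~\ref{prop:torus} gives partial information on both points.

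The method is as follows. Let $W$ be the exterior of the given disks. We pass to the infinite cover of $W$ in which just one lift of the exterior of $K$ is compact. The other lifts are infinite tubes. We fill in the tubes and cap off the ends of the cover, and obtain a compact $4$-manifold bounded by the zero surgery on $K$. Its second homology must then be removed by surgery. Its fundamental group can be complicated, so Freedman's theory does not apply directly. The main point is that the unwanted homology classes can be slid along the tubes, far away from $K$, into a region whose fundamental group has abelian image. This rests on a splitting theorem for unlocalized intersection forms (Theorem~\ref{thm:split}), which takes the place of the result on unlocalized Blanchfield forms in \cite[Section 3]{CHL1}.

Manifolds are topological and oriented throughout. The results that we need from $4$-dimensional surgery are collected in Section~\ref{sec:surgery}.

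\section{Infections and How to Fill Them In}\label{sec:fill}

In this section we state the theorem that lies behind all of our results, and we construct the closed $4$-manifold used to prove it. Let $M_L$ denote the zero surgery on a link $L$, and $E_K$ the exterior of a knot $K$. Recall that $M_{K\#-J}=E_K\cup-E_J$, with meridians and longitudes matched.

\begin{lem}\label{lem:criterion}
An $m$-component link $L$ with vanishing linking numbers is homotopy ribbon if and only if $M_L$ bounds a compact connected $4$-manifold $W$ such that $\pi_1(M_L)\to\pi_1(W)$ is onto, $H_1(M_L)\to H_1(W)$ is an isomorphism, and $\chi(W)=1-m$.
\end{lem}

\begin{proof}
The exterior of homotopy ribbon disks has these properties. Conversely, given $W$, duality shows that $H_3(W)=0$ and that $H_2(W)$ is free. So $H_2(W)=0$. Attaching $2$-handles along the meridians gives a contractible manifold with boundary $S^3$. This is $B^4$ \cite{FQ}, and the cocores are the required disks.
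\end{proof}

Let $\Sigma$ be a compact connected surface with nonempty boundary, and let $F=\pi_1(\Sigma)$. Let $B$ be either $\Sigma\times I$ or a $\Sigma$-bundle over the circle. We assume that $\G=\pi_1(B)$ is bi-orderable. In our applications $B$ is a handlebody or the exterior of the figure-eight knot, whose group is bi-orderable by \cite{PR}. Put
$$
W_0=B\times I,\qquad M_0=\partial W_0=B\cup-B.
$$
For $1\neq\eta\in F$, let $\wh B$ and $\wh\Sigma$ be the covers with fundamental group $\langle\eta\rangle$. Then $\wh B$ is $\wh\Sigma\times I$ or $\wh\Sigma\times\R$, so its interior is an open solid torus.

\begin{defn}
Nontrivial elements $\eta_1,\dots,\eta_r\in F$, generating subgroups $C_i=\langle\eta_i\rangle$, are \textbf{independent} if $gC_ig^{-1}\cap C_j\neq1$, with $g\in\G$, happens only when $i=j$ and $g\in C_i$. A knot $\eta\subset B$ that represents a nontrivial element of $F$ is \textbf{straight} if its lift to $\wh B$ is isotopic to the core.
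\end{defn}

We consider two types of $3$-manifold $M$. In each, the curves $\eta_i$ are framed and represent independent elements.

\smallskip
\noindent\textbf{Type I.} $M$ is obtained from $M_0$ by infection along disjoint curves $\eta_1,\dots,\eta_r$, using knots $K_1,\dots,K_r$.

\smallskip
\noindent\textbf{Type II.} Here $r=1$ and $\eta_1=\eta$ is a straight knot in $B$, with tubular neighborhood $\nu$. We take $M=B(\eta,K)\cup-B(\eta,J)$, where $B(\eta,K)$ is $B$ infected along $\eta$ using $K$. We set $K_1=K\#-J$.

\smallskip
Collapsing the knot exteriors to solid tori gives an epimorphism $\pi_1(M)\to\pi_1(M_0)$. Its kernel is normally generated by the commutator subgroups of the knot groups. In particular there is a natural epimorphism $\pi_1(M)\to\G$.

\begin{thm}\label{thm:main}
Let $M$ be of Type I or II. The knots $K_1,\dots,K_r$ are all homotopy ribbon if and only if $M$ bounds a compact connected $4$-manifold $W$ such that
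\begin{itemize}
\item[(a)] $\pi_1(M)\to\pi_1(W)$ is onto;
\item[(b)] $\pi_1(M)\to\G$ extends to $\pi_1(W)$; and
\item[(c)] $\chi(W)=\chi(B)$.
\end{itemize}
\end{thm}

One direction is easy. Let $W_i$ be the exterior of a homotopy ribbon disk for $K_i$. In Type I, form $W$ by gluing the surgery solid torus in each $\partial W_i$ to the neighborhood of $\eta_i$ in $\partial W_0$. In Type II, write $\partial W_1=E_K\cup(\partial\nu\times I)\cup-E_J$ and attach $(B-\Int\nu)\times I$. In both cases (c) is clear, and (a) and (b) follow from van Kampen's theorem, with $\pi_1(W_i)$ mapping to $C_i$ by abelianization.

The other direction is proved in Section~\ref{sec:recover}. To prepare for it, suppose that $W$ satisfies (a)--(c).

Any knot $K$ can be obtained from the unknot by $\pm1$ surgeries on crossing circles. Attach the corresponding $2$-handles to $S^1\times B^3$. The result $Z_K$ has boundary $M_K$, and is homotopy equivalent to a wedge of the meridian circle and some $2$-spheres. Its integral intersection form is unimodular. For each infection, glue the appropriately oriented $Z_K$ to $W_0$, identifying the surgery solid torus of $M_K$ with the neighborhood of the infection curve. This gives a $4$-manifold $V$ with $\partial V=M$ and $\pi_1(V)=\G$. Define
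$$
Y=V\cup_M-W.
$$
By (a) and (b), $\pi_1(Y)=\G$.

In Type I put $Z_i=Z_{K_i}$. In Type II put $Z_1=Z_K\cup(\nu\times I)\cup-Z_J$. In both cases the $Z_i$ are disjoint submanifolds of $V$ with
$$
\partial Z_i=M_{K_i},\qquad \pi_1(Z_i)=C_i.
$$
Let $\Lambda_i=\Z C_i$. The module $\cZ_i=H_2(Z_i;\Lambda_i)$ is free, of rank $m_i=\chi(Z_i)$. Its intersection matrix $A_i$ has a determinant $\Delta_i\in\Lambda_i$ with augmentation $\pm1$. All of this remains true if we \textbf{stabilize} the manifolds $Z_K$ by connected sum with closed simply connected $4$-manifolds.

Let $\wt Y$ be the universal cover of $Y$. Let $\cH$ be the quotient of $H_2(\wt Y)$ by the radical of its intersection form. This is a left $\Z\G$-module with the hermitian form $\lambda(x,y)=\sum_g(x\cdot gy)g$. We call a family \textbf{orthonormal} if its intersection matrix is diagonal with entries $\pm1$.

\begin{lem}\label{lem:standard}
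After stabilization, there is a homeomorphism from $Y$ to the connected sum of $\partial(B\times D^2)$ and $m=\sum m_i$ copies of $\pm\CP$ that induces the identity on $\G$. The exceptional spheres give an orthonormal $\Z\G$-basis of $\cH$.
\end{lem}

\begin{proof}
One stabilization by the fake projective plane $*\CP$, if needed, makes the Kirby-Siebenmann invariant of $Y$ zero. Since $H_4(\G)=0$, Theorem~\ref{thm:kreck} gives the homeomorphism. The number of summands is $\chi(Y)-2\chi(B)=m$. The universal cover of $B$ is exhausted by $3$-balls. So each compact subset of the universal cover of $\partial(B\times D^2)$ embeds in $S^4$, and this cover has zero intersection form. The second statement follows.
\end{proof}

\section{Unlocalized Intersection Forms}\label{sec:forms}

We now have one description of $\cH$, which ignores the infections. In this section we find a second one, in which $\cH$ breaks into blocks indexed by the lifts of the $Z_i$ to $\wt Y$.

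\begin{thm}\label{thm:split}
There are projective $\Lambda_i$-submodules $\cB_i\subset\cH$, finitely generated of rank $m_i$, such that
\begin{enumerate}
\item $\cH=\bigoplus_i\bigoplus_{g\in\G/C_i}g\cB_i$;
\item $\lambda$ restricts to a nonsingular $\Lambda_i$-valued form on $\cB_i$, and $\lambda(\cB_i,\cB_j)=0$ for $i\neq j$; and
\item $\Delta_i\cB_i\subset\cZ_i\subset\cB_i$.
\end{enumerate}
\end{thm}

\begin{proof}
Fix a bi-order on $\G$. The formal sums $\sum q_gg$, with $q_g\in\Q$ and well-ordered support, form a skew field $\mathcal{K}$ \cite{Ne}. Those supported on $C_i$ form a subfield. So $A_i$ is invertible over $\mathcal{K}$, and the entries of $A_i^{-1}$ are supported on $C_i$.

Let $z_{i1},\dots,z_{im_i}$ be the basis of $\cZ_i$, mapped into $\cH$. Since the $Z_i$ are disjoint, the intersection matrix of all $m$ of these classes is the block sum of the $A_i$. So they are independent over $\mathcal{K}$, and by Lemma~\ref{lem:standard} they are a basis of $\mathcal{K}\otimes\cH$. For $x\in\cH$ let $v^i(x)$ be the row vector $(\lambda(x,z_{ij}))_j$. The coordinates of $x$ in this basis are then $v^i(x)A_i^{-1}$. Hence the vectors $v^i(x)$ determine $x$, and
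\begin{equation}\label{eq:pairing}
\lambda(x,y)=\sum_iv^i(x)A_i^{-1}v^i(y)^*,
\end{equation}
where $*$ is the conjugate transpose over $\Z\G$. Choose representatives $g$ of the cosets $\G/C_i$, and write $v^i(x)=\sum_gg\,v^i_g(x)$ with $v^i_g(x)\in\Lambda_i^{m_i}$. Then \eqref{eq:pairing} becomes a finite sum
$$
\lambda(x,y)=\sum_{i,g,h}g\,f^i_{g,h}\,h^{-1},\qquad f^i_{g,h}=v^i_g(x)A_i^{-1}v^i_h(y)^*.
$$

We claim that each $f^i_{g,h}$ lies in $\Lambda_i$. The $(i,g,h)$ term is supported on $gC_ih^{-1}$. Suppose that this set shares two points $u\neq u'$ with $g'C_jh'^{-1}$. Then $u'u^{-1}\in gC_ig^{-1}\cap g'C_jg'^{-1}$. By independence $i=j$ and $g=g'$, and it follows that $h=h'$. So the supports of distinct terms meet in at most one point. Since the whole sum has finite support, so does each term. Thus $f^i_{g,h}$ lies in $\Q C_i\cap\Delta_i^{-1}\Lambda_i$. The coefficients of $\Delta_i$ have no common factor, so this intersection is $\Lambda_i$ by Gauss's lemma. This proves the claim.

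Let $\cB_i$ consist of those $x$ with $v^i(x)\in\Lambda_i^{m_i}$ and $v^j(x)=0$ for $j\neq i$. Fix $y\in\cH$, $i$ and $h$. By the claim, the functional $x\mapsto v^i(x)A_i^{-1}v^i_h(y)^*$ takes values in $\Z\G$. Since $\lambda$ is nonsingular, it equals $\lambda(-,y_{ih})$ for some $y_{ih}\in\cH$. Evaluating on the classes $z_{jk}$ shows that $y_{ih}\in\cB_i$ and $v^i(y_{ih})=v^i_h(y)$. Therefore $y=\sum h\,y_{ih}$, and this expression is unique. This proves (1).

The module $\cB_i$ embeds in $\Lambda_i^{m_i}$, so it is finitely generated. By (1) it is a $\Lambda_i$-summand of $\cH$, so it is projective. The map $v^i$ carries $\cZ_i$ onto the row space of $A_i$, which gives (3) and the rank. By \eqref{eq:pairing}, $\lambda$ is $\Lambda_i$-valued on $\cB_i$ and $\lambda(\cB_i,\cB_j)=0$. Thus $\lambda$ is the orthogonal sum of the forms induced from the $\cB_i$. As $\lambda$ is nonsingular and $\Z\G$ is free over $\Lambda_i$, each of these forms is nonsingular.
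\end{proof}

Property (3) will be used together with the next lemma. It allows a class in $\cB_i$ to be replaced, modulo $\cZ_i$, by a combination of its distant translates.

\begin{lem}\label{lem:slide}
Let $\Delta\in\Z[t^{\pm1}]$ satisfy $\Delta(1)=\pm1$. For every $n\geq1$ there are $q\in\Z[t^{\pm1}]$ and integers $c_j$, almost all zero, such that
$$
1=q\Delta+\sum_{|j|\geq n}c_jt^j.
$$
\end{lem}

\begin{proof}
Send $q$ to the list of coefficients of $q\Delta$ in degrees $|j|<n$. This is a homomorphism to $\Z^{2n-1}$. Modulo any prime, $\Delta$ is nonzero, and its lowest term can be shifted to any of these degrees. So the homomorphism is onto modulo every prime. Hence it is onto.
\end{proof}

\section{Iterated Bing Doubles and Homotopy Ribbon Disks}\label{sec:bing}

We begin with a single Bing double, where a short argument is available that does not use Theorem~\ref{thm:main}. The link $BD(K)$ is obtained from the $2$-component trivial link by infection along the commutator of the meridians. Thus the meridian $\mu_K$ of $K$ is a curve in the exterior of $BD(K)$. The device of lifting to a cover that embeds in a standard manifold is familiar from work such as \cite{BN}.

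\begin{prop}\label{prop:torus}
A knot $K$ is slice if and only if $BD(K)$ has slice disks, with exterior $W$, such that $\pi_1(W)/\langle\!\langle\mu_K\rangle\!\rangle$ is abelian. Homotopy ribbon disks always satisfy this condition. If $BD(K)$ is ribbon, then either $K$ is smoothly slice or some $S^2$-bundle over $T^2$ has an exotic smooth structure.
\end{prop}

\begin{proof}
Let $W$ be the exterior of slice disks for $BD(K)$. Form $V$ and $Y$ as in Section~\ref{sec:fill}, with $B$ a genus two handlebody, but use the zero trace $X_K$ of $K$ in place of $Z_K$. Then $\pi_1(M)\to\pi_1(V)=\Z^2$ is onto, with kernel $\langle\!\langle\mu_K\rangle\!\rangle$. So $\pi_1(Y)=\pi_1(W)/\langle\!\langle\mu_K\rangle\!\rangle$. This group has abelianization $\Z^2$, and it is abelian if $\pi_1(M)\to\pi_1(W)$ is onto.

Suppose that $\pi_1(Y)=\Z^2$. Since $\chi(Y)=-1-1+2=0$, the equivariant intersection form of $Y$ vanishes, and $Y$ is homeomorphic to an $S^2$-bundle over $T^2$ \cite[Theorem B]{HKT}. The simply connected manifold $X_K$ lifts to the universal cover $S^2\times\R^2$, which embeds in $S^4$. A knot whose zero trace embeds in $S^4$ is slice \cite{KM}. If $W$ is smooth and $Y$ is diffeomorphic to the bundle, the same argument shows that $K$ is smoothly slice.

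Conversely, if $K$ is slice, glue its slice disk exterior to $W_0$ as in Section~\ref{sec:fill}. Adding $2$-handles along the two meridians gives a contractible manifold, so the result is a slice disk exterior for $BD(K)$. Killing $\mu_K$ in its group leaves $\Z^2$.
\end{proof}

For iterated doubles, $\Z^2$ is replaced by a one-relator group containing nonabelian free subgroups, and no such classification is available. This is why Theorem~\ref{thm:main} is needed.

\begin{thm}\label{thm:links}
Let $T$ be a trivial link. Suppose that, in $\pi_1(S^3-T)$, no $\eta_i$ is trivial or a proper power, and no $\eta_i$ is conjugate to $\eta_j^{\pm1}$ with $j\neq i$. Then $T(\eta_i,K_i)$ is homotopy ribbon if and only if every $K_i$ is homotopy ribbon.
\end{thm}

\begin{cor}\label{cor:bing}
Let $K$ be any knot and $n\geq1$. Then $BD^n(K)$ is homotopy ribbon if and only if $K$ is homotopy ribbon. In particular, if some iterated Bing double of $K$ is a ribbon link, then $K$ is topologically slice.
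\end{cor}

\begin{proof}
We have $BD^n(K)=T(\eta,K)$, where $\eta$ is an iterated commutator of the $2^n$ meridians \cite[Section 4]{CHL1}. A nontrivial commutator in a free group is not a proper power \cite{Sch}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:links}]
Let $L=T(\eta_i,K_i)$. Take $B$ to be a handlebody, so that $M_0=M_T$ and $\G=F$. The $C_i$ are pairwise nonconjugate maximal cyclic subgroups of a free group. So the $\eta_i$ are independent, and $M=M_L$ is of Type I. If the $K_i$ are homotopy ribbon, then so is $L$, by Theorem~\ref{thm:main} and Lemma~\ref{lem:criterion}.

Conversely let $W$ be the exterior of homotopy ribbon disks for $L$. Only condition (b) of Theorem~\ref{thm:main} needs to be checked. The commutator subgroup of a knot group dies in every nilpotent quotient. So $\pi_1(M)\to F$ induces isomorphisms on all lower central quotients. Choose a section $F\to\pi_1(M)$. Since $H_2(W)=0$, the composite $F\to\pi_1(W)$ also induces such isomorphisms, by Stallings' theorem \cite{St}. Hence the kernel of $\pi_1(M)\to\pi_1(W)$ lies in every term of the lower central series. It therefore dies in the residually nilpotent group $F$. Together with (a), this gives (b).
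\end{proof}

\section{Doubling Operators on Knots}\label{sec:knots}

In this section $R$ is the figure-eight knot and $B=E_R$. The fiber $\Sigma$ is a punctured torus, and $F=\langle a,b\rangle$ is the commutator subgroup of $\G$. The monodromy acts on $H_1(\Sigma)$ by a matrix $\Phi$ with characteristic polynomial $t^2-3t+1$. Let $\iota$ be the symmetry of $R$ of period two. It restricts to the elliptic involution of each fiber. The mapping class group of $B$ has order eight, and only $1$ and $\iota$ act trivially on $H_1(\partial B)$.

Call a knot $\eta\subset B$ \textbf{admissible} if it is unknotted in $S^3$ and represents an element of $F$ that is neither peripheral nor a proper power. It defines the winding number zero operator $P_\eta(K)=R(\eta,K)$. Since $B$ is hyperbolic, $\langle\eta\rangle$ is the full stabilizer of an axis in $\mathbb{H}^3$. So admissible curves are independent as long as none is freely homotopic to another or to the reverse of another.

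\begin{thm}\label{thm:knots}
Let $\eta$ and $\eta'$ be admissible, and let $K$ and $J$ be any knots.
\begin{enumerate}
\item Suppose that $\eta$ is straight and $\iota\eta$ is not freely homotopic to $\eta^{\pm1}$. Then $P_\eta(K)\#-P_\eta(J)$ is homotopy ribbon if and only if $K\#-J$ is.
\item Suppose that neither $\eta'$ nor $\iota\eta'$ is freely homotopic to $\eta^{\pm1}$. Then $P_\eta(K)\#-P_{\eta'}(J)$ is homotopy ribbon if and only if both $K$ and $J$ are.
\item Let $Wh$ be the twisted Whitehead doubling operator that takes the unknot to $R$. Then $Wh(K)\#-Wh(J)$ is homotopy ribbon if and only if $K\#-J$ or $K\#-J^r$ is.
\end{enumerate}
\end{thm}

We first deduce the two corollaries stated in the introduction.

\begin{cor}\label{cor:knots}
There are winding number zero satellite operators $P_1,P_2,\dots$ with the following properties, for all knots $K$ and $J$.
\begin{enumerate}
\item $P_k(K)\#-P_k(J)$ is homotopy ribbon if and only if $K\#-J$ is.
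\item For $k\neq l$, $P_k(K)\#-P_l(J)$ is homotopy ribbon if and only if both $K$ and $J$ are.
\end{enumerate}
\end{cor}

\begin{proof}
For $k\geq2$ let $w_k=a^kb^2ab$. This is not a proper power. Its homology class $v_k=(k+1,3)$ is nonzero, so it is not peripheral. The equation $\Phi^jv_k=\pm v_k$ holds only for $j=0$ and the plus sign. Since $\iota$ inverts $a$ and $b$ up to an inner automorphism, $\iota w_k$ is not conjugate in $\G$ to $w_k$. It could be conjugate to $w_k^{-1}$ only if the reversed word $bab^2a^k$ were a cyclic permutation of $w_k$, which it is not. Moreover $\pm\Phi$ preserve an anisotropic integral quadratic form, whose values on the $v_k$ are distinct for large $k$. So the $w_k$ with $k$ large satisfy the homotopy conditions in parts (1) and (2) of Theorem~\ref{thm:knots}.

It remains to represent $w_k$ by a straight knot that is unknotted in $S^3$. Take a closed geodesic in a hyperbolic metric on $\Sigma$, and perturb it in the normal direction to a knot $\eta\subset B$. The geodesic lifts to a simple closed curve in $\wh\Sigma$, so $\eta$ is straight. Choose arcs with ends on $\eta$ along which crossing changes unknot $\eta$ in $S^3$. By pushing the arcs across $R$, arrange that each of them, closed up along $\eta$, has nonzero linking number with $R$. Then no lift of an arc has both ends on the closed lift of $\eta$ to $\wh B$. So the crossing changes move that lift by an isotopy, and $\eta$ stays straight.
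\end{proof}

\begin{cor}\label{cor:fractal}
Suppose that every slice knot is homotopy ribbon. Then there are infinitely many injective generalized doubling operators $Q_k:\mathcal{C}\to\mathcal{C}$ whose images meet pairwise only in $0$. The iterate $Q_k^{n+1}$ is an injection of $\mathcal{C}$ into $\mathcal{F}_n$.
\end{cor}

\begin{proof}
Let $Q_k(K)=P_k(K)\#-R$, an infection on the ribbon knot $R\#-R$. The first assertion is Corollary~\ref{cor:knots}. The knot $Q_k(K)$ has the Alexander polynomial of $R\#-R$. So it has Arf invariant zero and lies in $\mathcal{F}_0$. Finally $Q_k(\mathcal{F}_j)\subset\mathcal{F}_{j+1}$ by \cite[Section 6]{CHL1}.
\end{proof}

To prove Theorem~\ref{thm:knots} we must verify condition (b) of Theorem~\ref{thm:main}. The following lemma adapts the theorem of Casson-Gordon on fibered ribbon knots \cite{CG}; see also \cite{Miy}. Our knots are not fibered, so we give a proof.

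\begin{lem}\label{lem:fold}
Let $W$ be the exterior of a homotopy ribbon disk for $P_\eta(K)\#-P_{\eta'}(J)$. Then there is a homeomorphism $h$ of $B$, equal to the identity on $\partial B$, such that condition (b) holds when $\partial W$ is identified by $\mathrm{id}\cup h$ with $B(\eta,K)\cup-B(h\eta',J)$.
\end{lem}

\begin{proof}
Let $M=\partial W$ and $\pi=\pi_1(W)$. Let $(W_\infty,M_\infty)$ be the infinite cyclic cover, so that $\pi_1(W_\infty)$ is the commutator subgroup $\pi'$. With $\Z/2$ coefficients this pair satisfies $3$-dimensional Poincar\'e duality \cite{Mi}. Hence
$$
H_2(W_\infty;\Z/2)\cong H^1(W_\infty,M_\infty;\Z/2)=0,
$$
and $H_1(W_\infty;\Z/2)$ has half the dimension of $H_1(M_\infty;\Z/2)$, namely $2$. By the mod $2$ form of Stallings' theorem \cite{St}, the pro-$2$ completion $\mathbf{P}$ of $\pi'$ is a free pro-$2$ group of rank $2$. Let $\bar F$ be the image of $\pi'$ in $\mathbf{P}$, and let $\bar\G=\bar F\rtimes\Z$ be the corresponding quotient of $\pi$.

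The groups of $K$ and $J$ map into $\pi'$, so their commutator subgroups die in $\bar F$. Thus $\pi_1(M)\to\bar\G$ factors through $\pi_1(M_0)$. The manifold $M_0$ fibers with genus two fiber $S$, and $\pi_1(S)\to\bar F$ is onto. Let $\bar S$ be the associated regular cover of $S$.

We claim that $\bar S$ is planar. An open normal subgroup $\mathbf{U}\subset\mathbf{P}$ of index $n$ is free pro-$2$ of rank $n+1$. The corresponding cover $S_{\mathbf{U}}$ has genus $n+1$. So $H^1(\mathbf{U};\Z/2)$ injects into $H^1(S_{\mathbf{U}};\Z/2)$ as a half-dimensional subspace on which cup products vanish. Its annihilator in $H_1(S_{\mathbf{U}};\Z/2)$ is therefore isotropic, and it contains every loop that comes from $\bar S$. Any compact subset of $\bar S$ embeds in some $S_{\mathbf{U}}$. So any two loops in $\bar S$ have even intersection number, which proves the claim.

By Maskit's planarity theorem \cite{Ma}, the kernel of $\pi_1(S)\to\bar F$ is normally generated by powers of disjoint simple loops. As $\bar F$ is torsion-free, it is normally generated by the loops themselves. So $\bar F$ is a free product of a free group and closed orientable surface groups. It is nonabelian and $H_1(\bar F;\Z/2)$ has dimension $2$. Hence $\bar F$ is free of rank $2$.

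The two halves of $M_0$ give homomorphisms $j_0,j_1:\G\to\bar\G$ that agree on $\pi_1(\partial B)$. The module $H_1(F;\Q)$ is irreducible over $\Q[t^{\pm1}]$, and its two images generate $H_1(\bar F;\Q)$. So at least one $j_i$ maps it isomorphically onto $H_1(\bar F;\Q)$. It follows that the element
$$
\ell=[j_0a,j_0b]=[j_1a,j_1b]
$$
is nontrivial. It also follows that conjugation by the meridian acts on $\bar F$ as an Anosov mapping class of the punctured torus. This automorphism fixes $\ell$, so $\ell$ is conjugate to a power of the commutator of a basis. The exponent is $\pm1$ by \cite{Sch}. By Nielsen's commutator test \cite[Theorem 3.9]{MKS}, both pairs $(j_ia,j_ib)$ are bases of $\bar F$. Hence $j_0$ and $j_1$ are isomorphisms.

The automorphism $j_0^{-1}j_1$ is the identity on $\pi_1(\partial B)$. So it is induced by a homeomorphism $h$ that is the identity on $\partial B$ \cite{Wa}. The required extension is the composite of $\pi\to\bar\G$ with $j_0^{-1}$.
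\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:knots}]
The operator $Wh$ is $P_\eta$, where $\eta$ is a push-off of the core of one of the two Hopf bands of $\Sigma$. This is a nonseparating simple curve in a fiber. So it is admissible and straight, and $\iota\eta$ is isotopic to its reverse. In particular $Wh(J)=Wh(J^r)$. In (1) and (3) put $\eta'=\eta$. All three ``if'' statements now follow from Theorem~\ref{thm:main} and Lemma~\ref{lem:criterion}.

For the converses apply Lemma~\ref{lem:fold}. The homeomorphism $h$ is isotopic to $1$ or $\iota$, so $h\eta'$ is isotopic to $\eta'$ or $\iota\eta'$. It preserves Seifert framings, since $\eta'$ is null-homologous in $B$. In case (2), $\eta$ and $h\eta'$ are independent. Then $\partial W$ is of Type I, and Theorem~\ref{thm:main} shows that $K$ and $J$ are homotopy ribbon. The same holds in case (1) when $h$ is isotopic to $\iota$, and then $K\#-J$ is homotopy ribbon too. In the remaining cases $h\eta'$ is isotopic to $\eta$ or, in case (3) only, to its reverse. Then $\partial W$ is of Type II, with $K_1=K\#-J$ or $K_1=K\#-J^r$ respectively, and Theorem~\ref{thm:main} applies again.
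\end{proof}

\section{Recovering the Infecting Knots}\label{sec:recover}

In this section we finish the proof of Theorem~\ref{thm:main}. Suppose that $W$ satisfies (a)--(c), and form $Y$ as in Lemma~\ref{lem:standard}. Adding $\pm\CP$ to $Z_i$ adds $\langle\pm1\rangle$ to the form on $\cB_i$. So by Lemma~\ref{lem:diagonal} we may assume that each $\cB_i$ has an orthonormal basis. By symmetry it suffices to show that $K_1$ is homotopy ribbon.

Write $C=C_1$ and $\wh Y=C\backslash\wt Y$. Let $\wh V$, $\wh W$ and $\wh M$ be the preimages of $V$, $W$ and $M$ in $\wh Y$. A \textbf{tube} is a component of the preimage of some $\Int Z_i$ in $\wt Y$. Tubes are simply connected, and they correspond to the summands $g\cB_i$ of Theorem~\ref{thm:split}. The \textbf{central tube} is the one that corresponds to $\cB_1$. Its closure covers a copy $Z\subset\wh Y$ of $Z_1$. By independence, $C$ permutes the other tubes freely, so each of them embeds in $\wh Y$.

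Let $D$ be the interior of $\wh V-Z$, and let $\Pi=\pi_1(D)$. In Type I, the closure of $D$ is $\wh B\times I$ with simply connected pieces attached along copies of $\R\times D^2$. So $\Pi=C\cong\Z$. In Type II the same holds with $(\wh B-\Int\nu_0)\times I$ in place of $\wh B\times I$, where $\nu_0$ is the compact lift of $\nu$. Since $\eta$ is straight, $\Pi=\pi_1(\partial\nu_0)\cong\Z^2$.

We use two families of spheres in $\wt Y$. The \textbf{$s$-spheres} are the lifts of the exceptional spheres of Lemma~\ref{lem:standard}. They are disjointly embedded. For the second family, represent the orthonormal basis of each $\cB_i$ by immersed spheres that meet the corresponding tube. Their $\G$-translates are the \textbf{$e$-spheres}. An $e$-sphere in $g\cB_i$ is said to \textbf{belong} to the tube of $g\cB_i$. Each family is an orthonormal $\Z$-basis of $\cH$, and $\G$ permutes it freely with finitely many orbits.

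Fix a proper $\G$-invariant metric on $\wt Y$. The \textbf{height} $|x|$ of a sphere $x$ is its distance from the central tube. There are finitely many $C$-orbits of spheres of height at most $\rho$. Let $n_s(\rho)$ and $n_e(\rho)$ count these orbits in the two families.

The proof rests on two lemmas. The first controls fundamental groups and the second controls intersection forms.

\begin{lem}\label{lem:groups}
The map $\pi_1(\partial Z)\to\pi_1(\wh Y-\Int Z)$ is onto. Moreover there are connected open sets $D\subset U\subset U'\subset\wh Y-Z$, with compact complements in $\wh Y$, and an epimorphism $\psi:\pi_1(U)\to\Pi$, such that the following hold.
\begin{enumerate}
\item The image of $\pi_1(U')$ in $\pi_1(\wh Y-Z)$ is abelian.
\item The kernel of $\psi$ dies in $\pi_1(U')$.
\item The $\Pi$-cover $U^\Pi$ of $U$ covers the preimage $\wt U$ of $U$ in $\wt Y$. If $Q\subset\wt Y$ is compact then, for all $g$ outside finitely many cosets $Cg$, the set $gQ$ lies in $\wt U$ and the covering $U^\Pi\to\wt U$ is trivial over it.
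\end{enumerate}
\end{lem}

\begin{lem}\label{lem:lattice}
For all sufficiently large $\rho$ there are finitely many $2$-cycles in $U^\Pi$ with the following properties. Their images in $\wt Y$ miss the $s$-spheres of height greater than $\rho$. The $\Z\Pi$-module that they span, modulo the radical of its intersection form, is projective of rank $n_s(\rho)-m_1$, and the form on this quotient is nonsingular.
\end{lem}

\begin{proof}[Proof of Theorem~\ref{thm:main}, given the lemmas]
Choose $\rho$ as in Lemma~\ref{lem:lattice}, so large that the $s$-spheres of height greater than $\rho$ lie in $\wt U$. Choose a compact connected codimension zero submanifold $O\subset U$ that contains the images of the cycles, misses the images of those $s$-spheres, and has $\psi(\pi_1(O))=\Pi$.

We now cap off the ends of $\wh Y$. By Lemma~\ref{lem:standard}, $\wh Y$ is $\partial(\wh B\times D^2)$ with one summand $\pm\CP$ for each $C$-orbit of $s$-spheres. Cutting $\wh\Sigma$ along lifts of a system of arcs that cut $\Sigma$ into a disk, we see that $\wh\Sigma$ is exhausted by compact annuli. Multiplying these by intervals exhausts $\wh B$ by solid tori $B_n$. For each $n$ there is a retraction $\wh B\to B_n$ that carries $\wh B-B_n$ into the frontier $S_n$ of $B_n$. Let
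$$
N^+=\partial(B_n\times D^2)\ \#\ n_s(\rho)(\pm\CP)\ \cong\ (S^1\times S^3)\ \#\ n_s(\rho)(\pm\CP),
$$
where we keep the summands of height at most $\rho$. Blow down the other summands and apply the retraction. This defines a map $c:\wh Y\to N^+$ that induces an isomorphism on $\pi_1$. It is a homeomorphism over the complement of $S_n\times D^2$ and finitely many points. Take $n$ so large that this complement contains the retained summands, $O$ and $\wh Y-U$. We regard these as subsets of $N^+$. By general position, a loop in $N^+$ can be pushed off $S_n\times D^2$ and the finitely many points, by a homotopy supported near them. It then comes from a loop in $\wh Y$.

Put $N=N^+-\Int Z$. Then $\partial N=-M_{K_1}$ and
$$
\chi(N)=n_s(\rho)-m_1.
$$
By Lemma~\ref{lem:groups} and the remark on loops, $\pi_1(\partial N)\to\pi_1(N)$ is onto. The meridian of $K_1$ generates $H_1(N^+)=\Z$, so $H_1(\partial N)\to H_1(N)$ is an isomorphism.

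Let $O'$ be the component of $N^+-(\wh Y-U')$ that contains $O$. Since $c(U')\subset O'$, the kernel of $\psi$ on $\pi_1(O)$ dies in $\pi_1(O')$. Loops in $O'$ come from $U'$, so $\pi_1(O')$ has abelian image in $\pi_1(N)$. The cycles of Lemma~\ref{lem:lattice} span a submodule of $H_2(O;\Z\Pi)$, and its projective quotient splits off. Thus $H_2(O;\Z\Pi)$ contains a projective submodule of rank $\chi(N)$ on which the form is nonsingular.

Proposition~\ref{prop:surgery} now replaces $N$ by a manifold with the same boundary, the same fundamental group, and Euler characteristic zero. By Lemma~\ref{lem:criterion}, $K_1$ is homotopy ribbon.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:groups}]
By (a), $W$ is homotopy equivalent rel $M$ to a space obtained from $M$ by attaching finitely many cells of dimension at least $2$. Paths can be pushed off such cells. Lifting to $\wh W$, we find a constant $\kappa$ with the following property: any path in $\wh W$ with ends in $\wh M$ can be homotoped into $\wh M$, rel ends, inside its own $\kappa$-neighborhood.

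Applying this to the parts of a loop that lie in $\wh W$, we can push any loop in $\wh Y-\Int Z$ into $\overline{D}\cup\partial Z$. The intersection $\overline{D}\cap\partial Z$ is a solid torus in Type I, and is $\partial\nu_0\times I$ in Type II. In both cases it is connected and carries $\Pi$. This proves the first assertion.

Next we define $\psi$ outside a compact set $Z\cup A_0$, with $Z\cap\wh W\subset A_0\subset\wh W$. In Type I, let $A_0=Z\cap\wh W$ and use the map to $\pi_1(\wh Y)=\Pi$. In Type II, extend the projection $W_0\to B$ over $Z_K$ and $Z_J$ by maps into the solid torus $\nu$. By (b) and the asphericity of $B$, this extends further to $\beta:Y\to B$. The lift $\wh\beta:\wh Y\to\wh B$ is proper, and $\wh\beta^{-1}(\nu_0)\cap\wh V=Z$. Let $A_0=\wh\beta^{-1}(\nu_0)\cap\wh W$, and use the map induced by $\wh\beta$ to $\pi_1(\wh B-\nu_0)=\Pi$. In both types $\psi$ is the identity on $\pi_1(D)$.

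Let $A_1$ and $A_2$ be the closed $2\kappa$- and $4\kappa$-neighborhoods of $A_0$ in $\wh W$. Let $U'$ and $U$ be the components containing $D$ of $\wh Y-(Z\cup A_1)$ and $\wh Y-(Z\cup A_2)$ respectively. Every point of $\wh Y$ is joined to $D$ by a path of uniformly bounded diameter, so $U$ and $U'$ have compact complements. By the choice of $\kappa$, a loop in $U'$ based in $D$ can be pushed into $D$ inside $\wh Y-Z$. This gives (1). Likewise a loop in $U$ can be pushed into $D$ inside $U'$. This does not change its image under $\psi$, which gives (2).

In Type I, $U^\Pi=\wt U$, and (3) holds because $\wh Y-U$ is compact. In Type II, $U^\Pi\to\wt U$ is pulled back by $\wt\beta:\wt Y\to\wt B$ from the universal cover of $\wt B-\wt\nu_0$, where $\wt\nu_0$ is the preimage of $\nu_0$. The set $\wt\beta(Q)$ lies in a compact ball in $\wt B$. For $g$ outside finitely many cosets $Cg$, the $g$-translate of this ball misses $\wt\nu_0$. This gives (3).
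\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:lattice}]
For a sphere $x$ of either family put $\epsilon_x=x\cdot x=\pm1$. Since both families are orthonormal bases, in $\wt Y$ we have
\begin{equation}\label{eq:expand}
x\cdot y=\sum_e\epsilon_e(x\cdot e)(e\cdot y)=\sum_s\epsilon_s(x\cdot s)(s\cdot y).
\end{equation}
Let $d$ bound the diameters of all the spheres. Then spheres that meet have heights differing by at most $d$.

\smallskip
\noindent\emph{Step 1: far spheres.}
For each sphere $x$ choose a compact connected set $Q_x\subset\wt Y$, with $Q_{gx}=gQ_x$, that satisfies two conditions. First, $Q_x$ contains every sphere that can be reached from $x$ by a chain of at most two intersections. Second, for every tube $T$, the set $x\cap T$ lies in a single path component of $Q_x\cap T$. By Lemma~\ref{lem:groups}(3), there is $\rho_0>0$ such that $Q_x\subset\wt U$ and $U^\Pi\to\wt U$ is trivial over $Q_x$ whenever $|x|>\rho_0$. Call such spheres \textbf{far}. A lift of a far sphere to $U^\Pi$ is given the height and sign of that sphere.

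Let $x$ be such a lift. Every lift that can be reached from $x$ by at most two intersections lies in the same sheet over $Q_x$. In that sheet, intersection numbers are the same as in $\wt Y$. This has two consequences. The lifts of far $e$-spheres are orthonormal. And \eqref{eq:expand} holds in $U^\Pi$ for lifts $x,y$ of height greater than $\rho_0+d$, with the sums taken over all lifts of far spheres. By linearity it holds for combinations of such lifts.

\smallskip
\noindent\emph{Step 2: sliding the other $e$-spheres along their tubes.}
Let $T$ be a noncentral tube. It is simply connected and lies in $\wt U$, so its preimage in $U^\Pi$ is a disjoint union of copies $T'$ of $T$. By the second condition on $Q_x$, a lift of a far sphere $x$ that meets $T$ meets exactly one of these copies. If $x$ is an $e$-sphere belonging to $T$, we say that its lift belongs to that copy. We also say that a $2$-cycle in $T'$ belongs to $T'$.

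We claim that cycles belonging to the same $T'$ have the same intersection number as their images in $\wt Y$, and that cycles belonging to different lifted tubes have intersection number zero. For two cycles inside lifted tubes this is clear. For two far $e$-spheres it follows from Step 1. Finally, take a cycle $z\subset T'$ and a lift $x$ of a far $e$-sphere. If $x$ misses $T'$, then it does not belong to $T'$, and $z\cdot x=0$. If $x$ meets $T'$, then $z\cdot x$ equals the intersection number of the images. In that case either $x$ belongs to $T'$, or its image belongs to a tube other than $T$ and the number is zero by Theorem~\ref{thm:split}. This proves the claim.

Now let $e$ be an $e$-sphere that belongs to $T$ and is not far. Say $e\in g\cB_i$, and put $\tau=g\eta_ig^{-1}$. By independence the spheres $\tau^je$ lie in distinct $C$-orbits. So they are far when $|j|$ is large. By Lemma~\ref{lem:slide} and Theorem~\ref{thm:split}(3), we can write
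$$
e=z+\sum_jc_j\,\tau^je\quad\text{in }\cH,
$$
where $z$ is a cycle in $T$ and each $\tau^je$ that occurs is far. For each copy $T'$ of $T$, lift every term on the right so that it belongs to $T'$, and call the resulting cycle $e'$. We make these choices $\Pi$-equivariantly.

By the claim, the cycles $e'$ together with the lifts of the far $e$-spheres form an orthonormal family. The group $\Pi$ permutes this family freely. There is one orbit for each $C$-orbit of $e$-spheres, except for the $m_1$ orbits that belong to the central tube.

Choose $\rho_1\geq\rho_0+3d$ so that the $s$-spheres of height greater than $\rho_1$ miss the images of the cycles $e'$. Put $\rho_2=\rho_1+d$, and let $\rho\geq\rho_2+d$. Let $\mathcal{E}$ be the set of lifts of far $e$-spheres of height at most $\rho_2$. Let $\mathcal{L}_1$ be spanned by $\mathcal{E}$ and the cycles $e'$. It is a free $\Z\Pi$-module of rank $n_e(\rho_2)-m_1$ with a nonsingular form.

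\smallskip
\noindent\emph{Step 3: the remaining classes.}
For each lift $s$ of an $s$-sphere with $\rho_1<|s|\leq\rho$, put
$$
s'=s-\sum_{e\in\mathcal{E}}\epsilon_e(s\cdot e)e.
$$
All the spheres that occur in $s'$ have height greater than $\rho_1-d$. Let $\mathcal{L}_2$ be the span of the $s'$. It is finitely generated over $\Z\Pi$ and orthogonal to $\mathcal{L}_1$. The generators of $\mathcal{L}_1$ and $\mathcal{L}_2$ miss the $s$-spheres of height greater than $\rho$.

Let $x\in\mathcal{L}_2$, and let $u$ be a lift of a far $s$-sphere. If $|u|>\rho$, then $x\cdot u=0$. If $\rho_1<|u|\leq\rho$, then $x\cdot u=x\cdot u'$, because $x$ is orthogonal to $\mathcal{E}$. If $|u|\leq\rho_1$, then again $x\cdot u=0$. Indeed, if $u$ meets a sphere occurring in $x$, then $|u|>\rho_0+d$, so the first expansion in \eqref{eq:expand} applies to $x\cdot u$. Every $e$ that meets $u$ lies in $\mathcal{E}$, so all of its terms vanish. The second expansion in \eqref{eq:expand} therefore gives
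$$
\lambda(x,y)=\sum_u\epsilon_u\,\lambda(x,u')\,\lambda(u',y)\qquad(x,y\in\mathcal{L}_2).
$$
Here $\lambda$ is now the $\Z\Pi$-valued form, and $u$ runs over representatives of the $\Pi$-orbits with $\rho_1<|u|\leq\rho$. Hence
$$
x=\sum_u\epsilon_u\lambda(x,u')u'
$$
in the quotient $\overline{\mathcal{L}}_2$ of $\mathcal{L}_2$ by its radical. By the dual basis lemma, $\overline{\mathcal{L}}_2$ is projective. Any functional $f$ on it is given by pairing with $\sum_u\epsilon_u\overline{f(u')}u'$, so its form is nonsingular.

It remains to find the rank of $\overline{\mathcal{L}}_2$. Applying the augmentation, we see that this is the rank of the integral intersection matrix of the images of the $u'$ in $\wh Y$. In $\Z\otimes_{\Z C}\cH$, let $H_s$ be the span of the $s$-spheres of height at most $\rho$, and $H_e$ the span of the $e$-spheres of height at most $\rho_2$. Expanding each basis in terms of the other shows that $H_e\subset H_s$, and that $H_e$ contains the $s$-spheres of height at most $\rho_1$. The images of the $u'$ are the projections of the remaining basis vectors of $H_s$ to the orthogonal complement of $H_e$ in $H_s$. So they span this complement, which is unimodular of rank $n_s(\rho)-n_e(\rho_2)$. Thus $\mathcal{L}_1\oplus\overline{\mathcal{L}}_2$ has rank $n_s(\rho)-m_1$, as required.
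\end{proof}

\section{Surgery in a Region with Abelian Fundamental Group Image}\label{sec:surgery}

Here we state the results on topological $4$-manifolds that were used above, and derive Proposition~\ref{prop:surgery} from them. Throughout, $\Pi$ is $\Z$ or $\Z^2$.

\begin{thm}[Kreck \cite{Kr}; see {\cite[Sections 1 and 2]{KPT}}]\label{thm:kreck}
Let $Y_1$ and $Y_2$ be closed connected oriented $4$-manifolds with equal Kirby-Siebenmann invariants. Suppose that their fundamental groups are identified with a group $G$ with $H_4(G)=0$. Then they become homeomorphic after connected sums with copies of $\pm\CP$, by a homeomorphism that induces the identity on $G$.
\end{thm}

\begin{lem}\label{lem:diagonal}
A nonsingular hermitian form on a finitely generated projective $\Z\Pi$-module has an orthonormal basis after copies of $\langle\pm1\rangle$ are added to it.
\end{lem}

\begin{proof}
The module is stably free, since $\wt K_0(\Z\Pi)=0$. By \cite[Theorem B]{HKT}, the form is the intersection form, modulo its radical, of a closed $4$-manifold with group $\Pi$. Add $*\CP$ if necessary, and use Theorem~\ref{thm:kreck} to compare this manifold with $S^1\times S^3$ or $T^2\times S^2$. Both of these have zero equivariant intersection form.
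\end{proof}

\begin{thm}[Freedman-Quinn {\cite[Sections 10.3 and 10.4]{FQ}}, Stong \cite{Sto}]\label{thm:sum}
Let $O$ be a compact connected $4$-manifold with group $\Pi$, and let $u_1,\dots,u_k\in\pi_2(O)$ be orthonormal over $\Z\Pi$. Then either $O$ or $O\#{*\CP}$ has a closed simply connected summand $X$ such that the $u_i$, together with the generator of $H_2(*\CP)$ in the second case, are a basis of $H_2(X)$.
\end{thm}

The cited theorem also asks that the reduced self-intersection numbers of the $u_i$ vanish. This is automatic here because $\Pi$ is torsion-free.

\begin{thm}[Freedman]\label{thm:embed}
Let $O'$ be a connected open subset of the interior of a compact $4$-manifold $N$, and suppose that $\pi_1(O')$ has abelian image in $\pi_1(N)$. Suppose that $O'$ contains $2l$ framed immersed spheres whose intersection and self-intersection numbers, computed over $\Z\pi_1(O')$, are those of a standard hyperbolic basis. Then $N\cong N'\#\,l(S^2\times S^2)$ for some $N'$.
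\end{thm}

\begin{proof}
This is usually stated for $O'=N$, so we indicate where the hypothesis on the group enters. The usual proof (see \cite[Chapter 5]{FQ} and \cite{DET}) starts with three steps that are valid for any fundamental group. We carry them out inside $O'$. First, finger moves make the union of the spheres $\pi_1$-negligible. Second, the excess double points are paired by framed Whitney disks in the complement of the spheres, with algebraically dual spheres made from Clifford tori. Third, the Whitney disks are replaced by properly immersed capped gropes of height $2$ whose bottom stages have geometrically dual spheres.

We now use the disk embedding theorem for capped gropes, in the form given in \cite[Section 3]{CP}. It replaces properly immersed disk-like capped gropes of height at least $1.5$ by disjoint flat disks with the same framed boundary. Its hypothesis is that, once the bottom stages are deleted, the fundamental group of a neighborhood of the gropes has good image in that of the ambient manifold. In our case, deleting the spheres and the bottom stages does not change $\pi_1(N)$, and the gropes lie in $O'$. So this image is abelian, hence good. Whitney moves along the resulting disks give $l$ disjoint pairs of framed embedded spheres, each pair meeting in one point.
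\end{proof}

\begin{prop}\label{prop:surgery}
Let $N$ be a compact connected $4$-manifold. Let $O\subset O'\subset\Int N$, where $O$ is a compact connected codimension zero submanifold and $O'$ is connected and open. Let $\psi:\pi_1(O)\to\Pi$ be an epimorphism. Suppose that
\begin{enumerate}
\item $\pi_1(O')$ has abelian image in $\pi_1(N)$;
\item the kernel of $\psi$ dies in $\pi_1(O')$; and
\item $H_2(O;\Z\Pi)$ contains a finitely generated projective submodule of rank $k$ on which the intersection form is nonsingular.
\end{enumerate}
Then there is a compact connected $N'$ with $\partial N'=\partial N$ and $\chi(N')=\chi(N)-k$, and an isomorphism $\pi_1(N')\cong\pi_1(N)$ compatible with the inclusions of the boundary.
\end{prop}

\begin{proof}
Adding $\pm\CP$ to $O$ raises both $k$ and $\chi(N)$ by one. So by Lemma~\ref{lem:diagonal} we may assume that the submodule has an orthonormal basis $u_1,\dots,u_k$. Represent it by immersed surfaces in $O$ that lift to the $\Pi$-cover. Choose disjoint circles $\gamma_1,\dots,\gamma_l$ in $O$ that miss these surfaces and normally generate $\ker\psi$. By (2) they bound immersed disks in $O'$.

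Perform surgery on the $\gamma_j$. This makes $\pi_1(O)$ equal to $\Pi$, leaves $\pi_1(O')$ and $\pi_1(N)$ unchanged, and raises $\chi(N)$ by $2l$. The belt spheres $b_j$ are framed, disjointly embedded, and orthogonal to the $u_i$. The immersed disks close up to spheres $d_j\subset O'$ with $\lambda(b_i,d_j)=\delta_{ij}$. Changing the framing of the surgery on $\gamma_j$ changes the parity of $d_j\cdot d_j$, but not the integers $d_j\cdot u_i$. We choose the framings so that
\begin{equation}\label{eq:parity}
d_j\cdot d_j\equiv\sum_id_j\cdot u_i\pmod2.
\end{equation}

The classes $u_i$ are now spherical. Apply Theorem~\ref{thm:sum} and replace the punctured summand $X$ by a ball. In either case of that theorem, the net effect is to lower the Euler characteristic by $k$ and to preserve all fundamental groups. Project the $b_j$ and $d_j$ orthogonally away from the classes of $X$, into $\pi_2$ of what remains of $O'$. The $b_j$ are unchanged. The projected $d_j$ are still dual to them, and have even square by \eqref{eq:parity}. So they are represented by framed immersed spheres. After adding combinations of the $b_i$ to the $d_j$, we have a standard hyperbolic basis over $\Z\pi_1(O')$. By (1), Theorem~\ref{thm:embed} splits off $l$ copies of $S^2\times S^2$. What is left is the required manifold $N'$.
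\end{proof}

\end{document}
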